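\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\He}{He}

\title{A Sharp, Dimension-Free Moment Count for the PPT Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neven et al.\ reduced the Positive Partial Transpose (PPT) criterion to a list of inequalities among the moments of the partial transpose, and Bradshaw and LaBorde put these inequalities in closed form. The list is as long as the dimension of the Hilbert space. Here we replace the dimension by a function of the rank of the state. For states of rank at most $r$, an explicit test on the first $\lfloor (r+1)^2/4\rfloor+2$ moments decides the PPT criterion, and for every $r$ this number is exactly optimal. We also prove that the original inequalities, which can be used without knowing the rank, detect every non-PPT state of rank $r$ by order $6r^2+4r+5$, and that the Hankel hierarchy does so by level $r^2+O(r^{3/2})$. Both bounds are optimal up to a constant factor.
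\end{abstract}

\section{Introduction}\label{sec:intro}

The PPT criterion of Peres and the Horodeckis \cite{peres,hhh} says that the partial transpose $\rho^\Gamma$ of a separable state is positive semi-definite. A state that fails it is called NPT and is entangled. The spectrum of $\rho^\Gamma$ is out of experimental reach in a large system, but the moments $p_k=\tr[(\rho^\Gamma)^k]$ can be measured without tomography \cite{carteret,elben}. Since $p_k$ is an observable on $k$ copies of the state, one would like to know how large $k$ must be before the moments recover the whole criterion.

Neven et al.\ \cite{neven} showed that a state on a space of total dimension $d$ is PPT exactly when the elementary symmetric polynomials $e_1,\ldots,e_d$ of the spectrum of $\rho^\Gamma$ are nonnegative. Bradshaw and LaBorde \cite{bl} expressed each $e_k$ in closed form in terms of $p_1,\ldots,p_k$. They also suggested that the number of inequalities to be checked is the rank of the density matrix \cite[Sec.~5]{bl}. A second hierarchy asks for the positivity of a Hankel matrix $B_N$ built from $p_1,\ldots,p_{2N+1}$ \cite{neven,yu}. Miller and Eisert \cite{miller} proved that level $N$ detects an NPT state if $\rho^\Gamma$ has at most $N+1$ distinct eigenvalues, so that $N=d-1$ always suffices (see also \cite{lancien}). The recent moment hierarchy for the negativity likewise becomes exact at an order set by the number of distinct eigenvalue magnitudes \cite{chakrabarty}. These are the best general guarantees that we know of. All of them grow exponentially with the number of qubits, even for a generic pure state across a balanced cut.

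In this work, we give guarantees that depend only on the rank $r$ of $\rho$. They assume nothing about the local dimensions, the spectrum of $\rho^\Gamma$, or the size of the negativity.
\begin{enumerate}
\item If the rank is known to be at most $r$, then the number of initial moments needed to decide the PPT criterion is exactly $\lfloor (r+1)^2/4\rfloor+2$ (Theorems~\ref{thm:test} and~\ref{thm:sharp}).
\item Every NPT state of rank $r$ violates $e_k\ge0$ for some $k\le 6r^2+4r+5$, and violates $B_N\ge0$ for some $N\le r^2+O(r^{3/2})$ (Theorems~\ref{thm:descartes} and~\ref{thm:hankel}). Such a violation certifies entanglement whether or not the rank is known.
\item Some NPT state of rank $r$ has the same first $r(r+1)/2$ moments as a separable state, and passes every Hankel test with $N<r(r+1)/2$ (Theorem~\ref{thm:lower}).
\end{enumerate}
The rank therefore does control the number of inequalities, but the dependence is quadratic. The proofs rest on two new facts about low-rank states. The first is a sharp bound on the rank of $\rho^\Gamma$ for a PPT state. The second is a dimension-free quantitative form of the theorem of Horodecki, Smolin, Terhal and Thapliyal \cite{hstt}, by which the marginals of a PPT state have rank at most $r$.

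Section~\ref{sec:newton} collects the facts about symmetric polynomials that we need, and Section~\ref{sec:criteria} recalls the two hierarchies. The rank bound and the resulting test are derived in Section~\ref{sec:rank}. Section~\ref{sec:termination} shows that both hierarchies terminate, and Section~\ref{sec:lower} constructs the states behind the lower bounds. We close with some open questions in Section~\ref{sec:conclusion}.

\section{Newton's Inequalities and Hermite Polynomials}\label{sec:newton}

For a finite list $x$ of real numbers, the elementary symmetric polynomials are defined by
\begin{equation}
\prod_i(1+x_iu)=\sum_{k\ge0}e_k(x)u^k.
\end{equation}
Newton's inequalities \cite{hlp} imply that
\begin{equation}\label{eq:newton}
e_i(x)^2\ge\left(1+\tfrac1i\right)e_{i-1}(x)\,e_{i+1}(x)\qquad(i\ge1).
\end{equation}
Call $x$ \emph{$k$-admissible} if $e_1(x),\ldots,e_k(x)\ge0$. Such lists form the hyperbolicity cone of $e_k$, a well-studied relaxation of the nonnegative orthant \cite{garding,blekherman}. The first two lemmas are classical, and we include their short proofs.

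\begin{lemma}\label{lem:twozeros}
If $e_{k+1}(x)=e_{k+2}(x)=0$, then at most $k$ entries of $x$ are nonzero.
\end{lemma}
\begin{proof}
The degree of $g(u)=\prod_i(1+x_iu)$ is the number of nonzero entries. If it exceeds $k$, then $g^{(k+1)}$ is a nonzero polynomial with a multiple root at $0$. When a polynomial has only real roots, Rolle's theorem accounts for all roots of its derivative: they are the multiple roots of the polynomial, together with one simple root between each pair of consecutive distinct roots. Hence the derivative has only real roots, and each of its multiple roots is a multiple root of the polynomial. Applying this $k+1$ times gives $g(0)=0$, whereas $g(0)=1$.
\end{proof}

\begin{lemma}\label{lem:delete}
Deleting a positive entry from a $k$-admissible list leaves a $(k-1)$-admissible list.
\end{lemma}
\begin{proof}
Let $y$ be obtained from $x$ by deleting $a>0$, and suppose $e_i(y)<0$ for some $1\le i\le k-1$. We have $e_i(y)+ae_{i-1}(y)=e_i(x)\ge0$ and $e_{i+1}(y)+ae_i(y)=e_{i+1}(x)\ge0$. Thus $e_{i-1}(y)e_{i+1}(y)\ge e_i(y)^2>0$, contrary to \eqref{eq:newton}.
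\end{proof}

We measure the negative entries of $x$ by $\nu(x)=\big(\sum_{x_i<0}x_i^2\big)^{1/2}$. The Hermite polynomials are defined by $\exp(zt-t^2/2)=\sum_k\He_k(z)t^k/k!$, and we write $h_k$ for the largest zero of $\He_k$.

\begin{lemma}\label{lem:hermite}
If $x$ is $k$-admissible with $k\ge1$, then $\sum_ix_i\ge h_k\,\nu(x)$.
\end{lemma}
\begin{proof}
We may assume $\nu=\nu(x)>0$. Let $a$ be a positive entry and write $\prod_i(1+x_iu)=(1+au)g(u)$. Replacing $a$ by two entries $a/2$ adds $a^2u^2g(u)/4$ to this polynomial, so by Lemma~\ref{lem:delete} the new list is again $k$-admissible. Halve all the positive entries repeatedly and pass to the limit. We find that the coefficients of
\begin{equation}
e^{Pu}\prod_j(1-\mu_ju)
\end{equation}
are nonnegative up to degree $k$, where $P$ is the sum of the positive entries and the $-\mu_j$ are the negative entries. This property survives multiplication by the formal series $\exp\big(\sum_{l\ge3}\sum_j\mu_j^lu^l/l\big)$, whose coefficients are nonnegative. With $T=\sum_ix_i$, the product is
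\begin{equation}
\exp\left(Tu-\tfrac12\nu^2u^2\right)=\sum_{i\ge0}\He_i(T/\nu)\frac{(\nu u)^i}{i!}.
\end{equation}
Hence $\He_i(T/\nu)\ge0$ for all $i\le k$. For $y>0$ it follows that
\begin{equation}
\He_k(T/\nu+y)=\sum_{i=0}^k\binom ki\He_i(T/\nu)\,y^{k-i}\ge y^k>0,
\end{equation}
and so $h_k\le T/\nu$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $r\ge1$ is an integer and $k=2r^2+4r+5$, then $h_k>\sqrt{8r(r+1)}$.
\end{lemma}
\begin{proof}
By the recurrence $\He_{i+1}=z\He_i-i\He_{i-1}$, the number $h_k$ is the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\ldots,\sqrt{k-1}$. Put $c=2r^2+2r+5$. The last principal block of size $2r+1$ is entrywise at least $\sqrt c$ times the adjacency matrix of a path. Therefore $h_k\ge2\sqrt c\cos\phi$, where $\phi=\pi/(2r+2)$. For $r=1$ we have $c\sin^2\phi=9/2$, and for $r\ge2$ we have $c\sin^2\phi\le2(r+1)^2\phi^2=\pi^2/2$. Both numbers are less than $5$, so $h_k^2>4(c-5)=8r(r+1)$.
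\end{proof}

\section{Entanglement Criteria}\label{sec:criteria}

All operators act on a finite-dimensional space $\mathcal H_A\otimes\mathcal H_B$. We write $\Gamma$ for transposition of the second factor in a fixed basis, $\bar b$ for the complex conjugate of a vector in that basis, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Then
\begin{equation}\label{eq:pt}
\bra{a,b}X\ket{a',b'}=\bra{a,\bar b'}X^\Gamma\ket{a',\bar b},\qquad\tr[X^\Gamma Y^\Gamma]=\tr[XY].
\end{equation}
For self-adjoint $X$, the symbols $e_k(X)$ and $\nu(X)$ refer to the list of its eigenvalues. Thus $e_k(X)$ is the sum of the $k\times k$ principal minors of $X$, and $\nu(X)$ is the Hilbert--Schmidt distance from $X$ to the positive semi-definite cone. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:witness}
-\tr[YX]\le\nu(X)\,\|Y\|_2\qquad\text{for all }Y\ge0.
\end{equation}

For a state $\rho$, we abbreviate $e_k=e_k(\rho^\Gamma)$. The tests of Neven et al.\ are the inequalities $e_k\ge0$, and their closed form in \cite{bl} is
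\begin{equation}\label{eq:closed}
e_k=(-1)^k\sum_{n_1+2n_2+\cdots+kn_k=k}\ \prod_{j=1}^k\frac{(-p_j)^{n_j}}{n_j!\,j^{n_j}}.
\end{equation}
The lists $(e_1,\ldots,e_k)$ and $(p_1,\ldots,p_k)$ determine each other. A PPT state passes every test. Conversely, if all the $e_k$ are nonnegative, then $\det(1+u\rho^\Gamma)$ has no positive root and $\rho$ is PPT.

The Hankel test of level $N$ \cite{neven,yu} requires $B_N=(p_{i+j+1})_{i,j=0}^N$ to be positive semi-definite. Equivalently,
\begin{equation}\label{eq:hankel}
\tr[\rho^\Gamma q(\rho^\Gamma)^2]\ge0\quad\text{for every real polynomial $q$ of degree at most $N$.}
\end{equation}
Every PPT state passes these tests as well.

We will use two upper bounds on a partial transpose. The first is a form of the reduction criterion \cite{reduction}.

\begin{lemma}\label{lem:majorant}
Let $\sigma\ge0$ have marginals $\sigma_A$ and $\sigma_B$.
\begin{enumerate}
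\item[(a)] If $\Pi$ is a projector with $\Pi\sigma_B=\sigma_B$, then $\sigma^\Gamma\le\sigma_A\otimes\Pi^T$.
\item[(b)] There is an operator $M\ge\sigma^\Gamma$ such that $\|M\|_2\le\tr\sigma$ and, for all $\theta>0$,
\begin{equation}
0\le M^\Gamma\le\tfrac12\left(\theta\,\sigma_A\otimes1+\theta^{-1}\,1\otimes\sigma_B\right).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims pass to sums, so we may take $\sigma=\ket\psi\!\bra\psi$ with Schmidt decomposition $\ket\psi=\sum_i\sqrt{s_i}\ket{a_i,b_i}$. Then
\begin{equation}
\sigma^\Gamma=\sum_{i,j}\sqrt{s_is_j}\,\ket{a_i,\bar b_j}\!\bra{a_j,\bar b_i}.
\end{equation}
This is a direct sum of the scalars $s_i$, the blocks $\sqrt{s_is_j}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $i<j$, and a zero block. On the first two kinds of summand, $\sigma_A\otimes\Pi^T$ acts as $s_i$ and $\diag(s_i,s_j)$, which proves (a). The operator $M=\sqrt{\sigma_A}\otimes(\sqrt{\sigma_B})^T$ acts on them as the scalars $s_i$ and $\sqrt{s_is_j}$, so $M\ge\sigma^\Gamma$. Finally, $\|M\|_2=\tr\sigma$, and the bound on $M^\Gamma=\sqrt{\sigma_A}\otimes\sqrt{\sigma_B}$ is the arithmetic--geometric mean inequality for commuting operators.
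\end{proof}

\section{The Rank of a Positive Partial Transpose}\label{sec:rank}

A PPT state of rank $r$ has marginals of rank at most $r$ \cite{hstt}, so its partial transpose has rank at most $r^2$. With Lemma~\ref{lem:twozeros}, this already gives a test on $r^2+2$ moments. To find the optimal number, we need the true maximum of $\rank\rho^\Gamma$.

Let $\rho\ge0$ be a nonzero operator of rank $r$ with $\rho^\Gamma\ge0$. After restricting $\mathcal H_B$ to the support of $\rho_B$, we have $\mathcal H_A=\mathbb C^m$, $\mathcal H_B=\mathbb C^n$ and $\rho_B>0$. Consider the bilinear map
\begin{equation}
\beta(a,b)=\sqrt\rho\,\ket{a,b},
\end{equation}
which takes values in a space of dimension $r$. Call $a$ \emph{regular} if $\beta(a,\cdot)$ is injective. The regular vectors form an open set. That this set is nonempty is the full-rank property of Chen and Djokovi\'c \cite{chen}, which we prove for completeness.

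\begin{lemma}\label{lem:regular}
A regular vector exists. In particular, $n\le r$.
\end{lemma}
\begin{proof}
Choose $a_0$ so that $\beta(a_0,\cdot)$ has maximal rank, and suppose $\beta(a_0,b)=0$. By \eqref{eq:pt} and $\rho^\Gamma\ge0$, we have $\rho^\Gamma\ket{a_0,\bar b}=0$. A second use of \eqref{eq:pt} shows that $\beta(a,b)$ is orthogonal to $\beta(a_0,b')$ for all $a$ and $b'$.

Suppose $\beta(a,b)\ne0$ for some $a$. For small $t\ne0$, the range of $\beta(a_0+ta,\cdot)$ contains $\beta(a,b)$ together with a small perturbation of a basis of the range of $\beta(a_0,\cdot)$. These vectors are independent, contradicting maximality. Thus $\beta(a,b)=0$ for all $a$, and $\rho_B>0$ forces $b=0$.
\end{proof}

The next proof uses two standard facts of algebraic geometry \cite[Ch.~1]{shafarevich}. First, every irreducible component of the common zero set of $r$ polynomials on $\mathbb C^l$ has dimension at least $l-r$. Second, a nonconstant polynomial function on an irreducible affine variety omits only finitely many complex values, so a bounded one is constant.

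\begin{proposition}\label{prop:birank}
If $\rho$ is PPT, $\rank\rho=r$ and $\rank\rho_B=n$, then
\begin{equation}
\rank\rho^\Gamma\le n(r-n+1)\le\left\lfloor\frac{(r+1)^2}4\right\rfloor.
\end{equation}
\end{proposition}
\begin{proof}
The second inequality is elementary. We prove the first by induction on $m$. It is clear if $m\le r-n+1$, which by Lemma~\ref{lem:regular} includes the case $m=1$. Assume therefore that $m+n-r\ge2$, so that $m\ge2$.

Let $\Omega$ be the set of nonzero $f\in\mathbb C^m$ for which $f^\perp$ contains a regular vector. This set is open and nonempty. We claim that some $f\in\Omega$ satisfies
\begin{equation}\label{eq:claim}
(f\otimes\mathbb C^n)\cap\ran\rho^\Gamma=\{0\}.
\end{equation}
Granting this, compress $\rho$ to $f^\perp\otimes\mathbb C^n$. The result is PPT and has rank at most $r$. Its second marginal is still positive definite, since $f^\perp$ contains a regular vector. By \eqref{eq:claim}, the projection onto $f^\perp\otimes\mathbb C^n$ is injective on $\ran\rho^\Gamma$, so the rank of the partial transpose is unchanged. The induction hypothesis then gives the bound.

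Suppose the claim fails, and let $Q$ project onto $\ker\rho^\Gamma$. The linear map $g\mapsto Q(f\otimes g)$ depends linearly on $f$ and has a nontrivial kernel for every $f\in\Omega$. Near a point $f_0\in\Omega$ where its rank is maximal, the rank is constant. Cramer's rule therefore gives a holomorphic, nowhere vanishing function $g(f)$ on a ball $U\subset\Omega$ about $f_0$ such that $f\otimes g(f)\in\ran\rho^\Gamma$. In particular, $\ket{f,g(f)}\!\bra{f,g(f)}\le C_f\,\rho^\Gamma$ for some constant $C_f$. Evaluating on $\ket{a,\bar b}$ and using \eqref{eq:pt}, we see that the bilinear form $H_f(a,b)=(f^\dagger a)(g(f)^Tb)$ satisfies
\begin{equation}\label{eq:dominated}
|H_f(a,b)|^2\le C_f\,\|\beta(a,b)\|^2\qquad\text{for all }a,b.
\end{equation}

Choose a regular $a_0$ and a vector $b_0$ with $H_{f_0}(a_0,b_0)\ne0$, and shrink $U$ so that $H_f(a_0,b_0)\ne0$ for all $f\in U$. Let $Z$ be an irreducible component through $(a_0,b_0)$ of the set
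\begin{equation}
\{(a,b)\in\mathbb C^{m+n}:\beta(a,b)=\beta(a_0,b_0)\}.
\end{equation}
Then $\dim Z\ge m+n-r\ge2$. By \eqref{eq:dominated}, each $H_f$ is bounded on $Z$, and so it equals the nonzero constant $H_f(a_0,b_0)$ there. Fix $(a,b)\in Z$. For all $f\in U$ we have
\begin{equation}
\frac{f^\dagger a}{f^\dagger a_0}=\frac{g(f)^Tb_0}{g(f)^Tb}.
\end{equation}
The left side is antiholomorphic in $f$ and the right side is holomorphic. Both are therefore equal to a constant $z\ne0$, and it follows that $a=za_0$. Since $a_0$ is regular, $\beta(a,b)=\beta(a_0,b_0)$ now gives $b=b_0/z$. Thus $Z$ lies in the curve $\{(za_0,b_0/z):z\ne0\}$, which contradicts $\dim Z\ge2$.
\end{proof}

For $n=r$, the proposition gives $\rank\rho^\Gamma\le r$. This case also follows from the theorem of Horodecki, Lewenstein, Vidal and Cirac \cite{hlvc} that such a state is a mixture of $r$ pure product states. We will see in Section~\ref{sec:lower} that $n(r-n+1)$ is attained for every $1\le n\le r$. We can now state the test.

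\begin{theorem}\label{thm:test}
Let $\rho$ be a bipartite state of rank at most $r$, in any local dimensions, and let $R=\lfloor(r+1)^2/4\rfloor$. With $e_k$ given by \eqref{eq:closed}, the state $\rho$ is PPT if and only if
\begin{equation}\label{eq:test}
e_1,\ldots,e_R\ge0\qquad\text{and}\qquad e_{R+1}=e_{R+2}=0.
\end{equation}
\end{theorem}
\begin{proof}
If $\rho$ is PPT, then $\rho^\Gamma$ has at most $R$ nonzero eigenvalues by Proposition~\ref{prop:birank}, and \eqref{eq:test} follows. Conversely, \eqref{eq:test} and Lemma~\ref{lem:twozeros} give $e_k=0$ for all $k>R$. All the $e_k$ are then nonnegative, so $\rho$ is PPT.
\end{proof}

For ranks $1,2,3,4,5$, the test uses the first $3,4,6,8,11$ moments, however many qubits the system contains.

\section{Termination of the Hierarchies}\label{sec:termination}

The equalities in \eqref{eq:test} can fail for a separable state of higher rank, so Theorem~\ref{thm:test} requires a bound on the rank in advance. The tests $e_k\ge0$ and $B_N\ge0$ do not. To show that they terminate, we must deal with the fact that the partial transpose of a low-rank NPT state can have arbitrarily many positive eigenvalues, which might hide the negative ones. The following estimate prevents this. Its first step is a truncated version of the local filter used in \cite{hstt}.

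\begin{proposition}\label{prop:tail}
Let $\rho$ be a state of rank at most $r$, and let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of either marginal. For every integer $1\le s\le r$,
\begin{equation}
\sum_{i>r+s}\alpha_i\le\sqrt{r(r+1)\left(1+\frac{r^2}{s^2}\right)}\ \nu(\rho^\Gamma).
\end{equation}
\end{proposition}
\begin{proof}
The two partial transposes of $\rho$ have the same spectrum, so it suffices to treat $\rho_A$. Call the left side $\tau$ and assume $\tau>0$. Put $\alpha=\alpha_{r+s}>0$ and $\theta=s/r\le1$. Let $F$ multiply the $i$-th eigenvector of $\rho_A$ by $\sqrt{\alpha/\alpha_i}$ for $i\le r+s$ and fix the others. Then $F$ is a contraction, and $\sigma=(F\otimes1)\rho(F\otimes1)$ satisfies
\begin{equation}\label{eq:filtered}
\sigma_A\le\alpha1,\qquad\tr\sigma=(r+s)\alpha+\tau.
\end{equation}

Let $\Pi_1$ be the spectral projector of $\sigma_B$ for the eigenvalues exceeding $\theta^2\alpha$, and let $\Pi_2=1-\Pi_1$. For $i=1,2$, define
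\begin{equation}
\sigma_i=(1\otimes\Pi_i)\sigma(1\otimes\Pi_i),\qquad t_i=\tr\sigma_i,\qquad y_i=\|\sigma_i\|_2,\qquad\nu_i=\nu(\sigma_i^\Gamma).
\end{equation}
We have $(\sigma_i)_A\le\sigma_A\le\alpha1$. Each $\sigma_i$ has rank at most $r$, so $t_i\le\sqrt r\,y_i$. The orthogonal sum $\sigma_1^\Gamma+\sigma_2^\Gamma$ is obtained from $\rho^\Gamma$ by conjugating with a contraction and then discarding off-diagonal blocks. Both maps preserve positivity and neither increases the Hilbert--Schmidt norm. Hence
\begin{equation}\label{eq:pinch}
\nu_1^2+\nu_2^2\le\nu(\rho^\Gamma)^2.
\end{equation}

We next find operators $M_i\ge\sigma_i^\Gamma$ such that
\begin{equation}\label{eq:Mi}
0\le\tr[M_i\sigma_i^\Gamma]\le c_i\alpha t_i,\qquad\|M_i\|_2\le\kappa_it_i,
\end{equation}
where $(c_1,\kappa_1)=(1,1/\theta)$ and $(c_2,\kappa_2)=(\theta,1)$. For $i=1$, take $M_1=(\sigma_1)_A\otimes\Pi_1^T$ from Lemma~\ref{lem:majorant}(a). Then $\tr[M_1\sigma_1^\Gamma]=\tr[(\sigma_1)_A^2]\le\alpha t_1$. Since $\rank\Pi_1\le t_1/(\theta^2\alpha)$, we also have $\|M_1\|_2^2\le t_1^2/\theta^2$. For $i=2$, take $M_2$ from Lemma~\ref{lem:majorant}(b). Since $(\sigma_2)_B\le\theta^2\alpha1$, it satisfies $0\le M_2^\Gamma\le\theta\alpha1$, and \eqref{eq:Mi} follows from \eqref{eq:pt}.

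Now apply \eqref{eq:witness} with $Y_i=M_i-\sigma_i^\Gamma\ge0$. By \eqref{eq:Mi} and $\kappa_i\ge1$, we have $\|Y_i\|_2^2\le\kappa_i^2t_i^2+y_i^2\le\kappa_i^2(r+1)y_i^2$. Therefore
\begin{equation}
y_i^2-c_i\alpha\sqrt r\,y_i\le-\tr[Y_i\sigma_i^\Gamma]\le\kappa_i\sqrt{r+1}\,\nu_iy_i.
\end{equation}
Dividing by $y_i$ gives
\begin{equation}
t_i\le\sqrt r\,y_i\le rc_i\alpha+\sqrt{r(r+1)}\,\kappa_i\nu_i,
\end{equation}
and this also holds when $y_i=0$. Add the two inequalities. Since $r(c_1+c_2)=r+s$, the terms in $\alpha$ cancel against \eqref{eq:filtered}, leaving $\tau\le\sqrt{r(r+1)}\,(\nu_1/\theta+\nu_2)$. The Cauchy--Schwarz inequality and \eqref{eq:pinch} finish the proof.
\end{proof}

\begin{lemma}\label{lem:remainder}
Let $\rho$, $r$ and $s$ be as in Proposition~\ref{prop:tail}. Delete the $(r+s)^2$ largest positive eigenvalues of $\rho^\Gamma$, or all the positive ones if there are fewer. The sum $T$ of the remaining eigenvalues satisfies
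\begin{equation}
T\le\frac rs\sqrt{8r(r+1)}\ \nu(\rho^\Gamma).
\end{equation}
\end{lemma}
\begin{proof}
Let $P_A$ project onto the first $r+s$ eigenvectors of $\rho_A$, or onto $\mathcal H_A$ if its dimension is smaller, and put $\tau_A=1-\tr[P_A\rho_A]$. Define $P_B$ and $\tau_B$ likewise. The projector $P_A\otimes P_B^T$ has rank at most $(r+s)^2$, so Ky Fan's maximum principle gives
\begin{equation}
1-T\ge\tr[(P_A\otimes P_B^T)\rho^\Gamma]=\tr[(P_A\otimes P_B)\rho]\ge1-\tau_A-\tau_B.
\end{equation}
Apply Proposition~\ref{prop:tail} to both marginals and use $1+r^2/s^2\le2r^2/s^2$.
\end{proof}

Lemma~\ref{lem:remainder} bounds the ratio $T/\nu$ from above, while Lemma~\ref{lem:hermite} bounds it from below. Comparing the two gives the termination of the first hierarchy.

\begin{theorem}\label{thm:descartes}
A bipartite state of rank at most $r$, in any local dimensions, is PPT if and only if
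\begin{equation}
e_k\ge0\qquad\text{for }k=1,\ldots,6r^2+4r+5.
\end{equation}
\end{theorem}
\begin{proof}
Suppose the inequalities hold, and delete eigenvalues as in Lemma~\ref{lem:remainder} with $s=r$. At most $4r^2$ entries are removed, all of them positive. By Lemma~\ref{lem:delete}, the remaining list is $k$-admissible for $k=2r^2+4r+5$, and it still contains every negative eigenvalue. Lemmas~\ref{lem:hermite} and~\ref{lem:remainder} give
\begin{equation}
h_k\,\nu(\rho^\Gamma)\le T\le\sqrt{8r(r+1)}\ \nu(\rho^\Gamma).
\end{equation}
By Lemma~\ref{lem:zero}, this forces $\nu(\rho^\Gamma)=0$. The converse is immediate.
\end{proof}

For the Hankel hierarchy, Miller and Eisert \cite{miller} use a polynomial in \eqref{eq:hankel} that vanishes at all the distinct eigenvalues except one. Lemma~\ref{lem:remainder} shows that it is enough to vanish at about $r^2$ of them.

\begin{theorem}\label{thm:hankel}
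Let $1\le s\le r$ be integers, and let $N=(r+s)^2+\lceil r(r+1)/s\rceil$. A bipartite state of rank at most $r$ is PPT if and only if $B_N\ge0$. The choice $s=\lceil\sqrt r\,\rceil$ gives $N=r^2+O(r^{3/2})$.
\end{theorem}
\begin{proof}
Let $\rho$ be NPT, let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho^\Gamma$, and put $\nu=\nu(\rho^\Gamma)>0$. If at most $N$ eigenvalues are positive, then $q(x)=\prod_{\lambda_i>0}(1-x/\lambda_i)$ violates \eqref{eq:hankel}. Otherwise, put $L=\lceil r(r+1)/s\rceil$ and
\begin{equation}
q(x)=\prod_{i=1}^N\left(1-\frac x{\lambda_i}\right),\qquad\Lambda=\sum_{i=N-L+1}^N\lambda_i.
\end{equation}
The Cauchy--Schwarz inequality gives $\sum_{i\le N}1/\lambda_i\ge L^2/\Lambda$. Hence $q(x)^2\ge1+2|x|L^2/\Lambda$ for $x<0$, while $q(x)^2\le1$ for $0\le x\le\lambda_N$. With $T$ as in Lemma~\ref{lem:remainder}, we obtain
\begin{equation}
\sum_i\lambda_iq(\lambda_i)^2\le\sum_{i>N}\lambda_i-\frac{2L^2\nu^2}\Lambda=T-\Lambda-\frac{2L^2\nu^2}\Lambda\le T-\sqrt8\,L\nu.
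\end{equation}
The right side is negative by Lemma~\ref{lem:remainder}, because $L>(r/s)\sqrt{r(r+1)}$. So \eqref{eq:hankel} fails in this case too.
\end{proof}

\section{Optimality of the Bounds}\label{sec:lower}

Both lower bounds come from one family of operators, modeled on a permutation-symmetric state of $r-1$ qubits split into two groups \cite{eckert}. Let $r\ge2$. We call the labels $(i,j)$, $0\le i,j\le r-1$, of the standard basis of $\mathbb C^r\otimes\mathbb C^r$ \emph{cells}. For a real symmetric matrix $W=(W_{pq})_{p,q=0}^{r-1}$, extended by zero to larger indices, define $\omega(W)$ and $X(W)=\omega(W)^\Gamma$ by
\begin{equation}
\bra{i,j}\omega\ket{k,l}=W_{i+j,\,k+l},\qquad\bra{i,j}X\ket{k,l}=W_{i+l,\,k+j}.
\end{equation}
A subscript $\mathcal C$ will denote the principal submatrix on a set $\mathcal C$ of cells. We use the triangle $\mathcal T=\{(i,j):i+j\le r-1\}$, which has $S=r(r+1)/2$ cells, and the rectangles $\mathcal R=\{(i,j):i<m,\ j<n\}\subset\mathcal T$ with $m+n=r+1$. Let $W_0=\diag(0!,1!,\ldots,(r-1)!)$.

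\begin{lemma}\label{lem:family}
For all $W$ in an open neighborhood $\mathcal U$ of $W_0$, the operator $\omega$ is positive semi-definite of rank $r$, the block $X_{\mathcal T}$ is positive definite, and each $\omega_{\mathcal R}$ is separable of rank $r$.
\end{lemma}
\begin{proof}
Let $V\ket{i,j}=\ket{i+j}$ for $(i,j)\in\mathcal T$, and let $V\ket{i,j}=0$ otherwise. Then $\omega=V^\dagger WV$, and $V$ maps the span of each rectangle onto $\mathbb C^r$. This gives positivity and the two ranks whenever $W>0$. Next, with $v(z)=(1,z,\ldots,z^{r-1})^T$,
\begin{equation}\label{eq:gauss}
W_0=\frac1\pi\int_{\mathbb C}v(z)v(z)^\dagger e^{-|z|^2}\,d^2z.
\end{equation}
If $(i,j),(k,l)\in\mathcal T$ and $i+l=k+j$, then this common value is at most $r-1$. So $X(W_0)_{\mathcal T}$ has entries $(i+l)!\,\delta_{i+l,k+j}$. It is thus the Gram matrix of the independent monomials $z^i\bar z^j$ for the Gaussian measure, and is positive definite. This persists near $W_0$.

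Finally, $W_0$ is an interior point of the convex cone generated by the matrices $v(z)v(z)^\dagger$. If it were not, some self-adjoint $H\ne0$ would satisfy $\tr[HW_0]\le0$ and $v(z)^\dagger Hv(z)\ge0$ for all $z$. By \eqref{eq:gauss}, the polynomial $v(z)^\dagger Hv(z)$ would vanish identically, giving $H=0$. Each generator contributes to $\omega_{\mathcal R}$ the pure product operator with entries $z^{i+j}\bar z^{k+l}$, so $\omega_{\mathcal R}$ is separable near $W_0$.
\end{proof}

Since $X_{\mathcal R}$ is positive definite of size $n(r-n+1)$, the operators $\omega_{\mathcal R}$ show that Proposition~\ref{prop:birank} is sharp.

We now separate the scales of the eigenvalues. Give the cell $(i,j)$ the weight $w(i,j)=r(i+j)+i$. The weights are distinct, and they order the cells first by $i+j$ and then by $i$. For $0<\varepsilon<1$, the operator $D=\diag(\varepsilon^{w(i,j)/2})$ is a tensor product of positive diagonal matrices. Conjugation by $D$ therefore preserves rank and separability, and $(D\omega D)^\Gamma=DXD$. If $I_k$ consists of the first $k$ cells of a set $\mathcal C$, and $w(I)$ denotes the total weight of $I$, then
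\begin{equation}\label{eq:minors}
e_k\big((DXD)_{\mathcal C}\big)=\sum_{I\subset\mathcal C,\ |I|=k}\varepsilon^{w(I)}\det X_I=\varepsilon^{w(I_k)}\big(\det X_{I_k}+O(\varepsilon)\big).
\end{equation}
The error term is $\varepsilon$ times a polynomial in $\varepsilon$ and the entries of $W$.

\begin{theorem}\label{thm:lower}
For every $r\ge1$ there is an NPT state of rank $r$ that satisfies $B_{S-1}\ge0$ and has the same moments $p_1,\ldots,p_S$ as a separable state, where $S=r(r+1)/2$.
\end{theorem}
\begin{proof}
For $r=1$, take a Bell state. For $r\ge2$, take $W=W_0$ and normalize $D\omega D$, with $\varepsilon$ small. The diagonal entry of $X$ at $(r-1,1)$ is zero, while its entry between $(r-1,1)$ and $(r-2,0)$ is $(r-1)!$. So the state is NPT.

List the weights as $w_1<w_2<\cdots$. The first $S$ cells form $\mathcal T$, so the leading minors in \eqref{eq:minors} are positive for $k\le S$. Consider $E(u)=\sum_{l=0}^Se_l(DXD)u^l$ at the point $u=-\varepsilon^{-w_k-1/2}$, where $1\le k\le S$. The exponent of $\varepsilon$ in the $l$-th term is $\sum_{i\le l}(w_i-w_k-\frac12)$, which has its unique minimum at $l=k$. For small $\varepsilon$, the sign of $E$ at this point is therefore $(-1)^k$. As $E(0)=1$, the polynomial has $S$ negative roots, and $E(u)=\prod_{i=1}^S(1+y_iu)$ with all $y_i>0$. A diagonal operator with nonzero entries $y_1,\ldots,y_S$ is separable and equal to its partial transpose. It has the same $e_1,\ldots,e_S$ as $DXD$. In particular the traces agree, so the first $S$ moments agree after normalization.

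For the Hankel test, let $P$ project onto the span of $\mathcal T$. Since $X_{\mathcal T}>0$, a Schur complement shows that $cP-C(1-P)\le X\le C1$ for some constants $c,C>0$. Conjugate by $D$ and apply Weyl's monotonicity principle. The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $DXD$ satisfy
\begin{equation}
c\,\varepsilon^{w_k}\le\lambda_k\le C\varepsilon^{w_k}\quad(k\le S),\qquad|\lambda_k|\le C\varepsilon^{w_{S+1}}\quad(k>S).
\end{equation}
For small $\varepsilon$, we thus have $\lambda_{k+1}\le\lambda_k/2$ for $k<S$, and $S\,16^{S-1}\sum_{k>S}|\lambda_k|\le\lambda_S$. The Lagrange basis polynomials for the nodes $\lambda_1,\ldots,\lambda_S$ are bounded by $4^{S-1}$ on $[-\lambda_S,\lambda_S]$, because there $|x-\lambda_k|\le2\lambda_k$, while $|\lambda_i-\lambda_k|\ge\lambda_k/2$ for distinct nodes. Every real polynomial $q$ of degree less than $S$ therefore satisfies $q(x)^2\le S\,16^{S-1}\sum_{i\le S}q(\lambda_i)^2$ on this interval. It follows that
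\begin{equation}
\sum_{k>S}|\lambda_k|\,q(\lambda_k)^2\le\lambda_S\sum_{i\le S}q(\lambda_i)^2\le\sum_{i\le S}\lambda_i\,q(\lambda_i)^2,
\end{equation}
which proves \eqref{eq:hankel} at level $S-1$.
\end{proof}

No criterion that uses only $p_1,\ldots,p_S$ and is valid for all separable states can detect this state. This includes the optimal moment criteria of Yu, Imai and G\"uhne \cite{yu}. As $r\to\infty$, the bound in Theorem~\ref{thm:descartes} is therefore optimal to within a factor of $12$, and the bound in Theorem~\ref{thm:hankel} to within a factor of $2$.

The separable state just constructed has rank $S$. To show that Theorem~\ref{thm:test} is optimal, we need one of rank at most $r$. From now on, let $\mathcal R$ be the rectangle with $m=\lfloor(r+1)/2\rfloor$ and $n=\lceil(r+1)/2\rceil$. It has $R=\lfloor(r+1)^2/4\rfloor$ cells. Let $\Delta_k(W)$ be the principal minor of $X(W)$ on the first $k$ cells of $\mathcal R$.

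\begin{lemma}\label{lem:jacobian}
There are distinct entries $\xi_1,\ldots,\xi_R$ of $W$, on or below the diagonal, such that $\det(\partial\Delta_k/\partial\xi_l)_{k,l=1}^R$ is a nonzero polynomial in $W$.
\end{lemma}
\begin{proof}
Suppose the $k$-th cell of $\mathcal R$ lies on the antidiagonal $i+j=g$ and comes $t$ places after the first cell of $\mathcal R$ on that antidiagonal. Let $\xi_k=W_{g+t,g-t}$, which is the entry of $X$ between these two cells. Its indices are at most $m+n-2=r-1$, and different $k$ give different pairs $(g,t)$.

We locate all occurrences of this variable among the first $k$ cells. If it occurs between $(i,j)$ and $(i',j')$, then $(i+j)+(i'+j')=2g$. Neither summand exceeds $g$, so both cells lie on the antidiagonal $g$, and then $|i-i'|=t$. Only the two cells used to define $\xi_k$ have this property.

Hence $\Delta_1,\ldots,\Delta_{k-1}$ do not involve $\xi_k$. Moreover, $\Delta_k$ has degree one in $\xi_k$ if $t=0$ and degree two if $t>0$. Indeed, its leading coefficient is, up to sign, the minor obtained by removing the one or two cells in question, and this minor is positive at $W_0$. The Jacobian matrix is thus triangular, with nonzero polynomials on its diagonal.
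\end{proof}

\begin{theorem}\label{thm:sharp}
For every $r\ge1$ there are a separable state and an NPT state, both of rank at most $r$, with the same moments $p_1,\ldots,p_{R+1}$, where $R=\lfloor(r+1)^2/4\rfloor$.
\end{theorem}
\begin{proof}
For $r=1$, take a pure product state and a Bell state. Let $r\ge2$. It suffices to find unnormalized operators whose partial transposes have the same $e_1,\ldots,e_{R+1}$.

\emph{Step 1: an open set of separable data.} Fix $W\in\mathcal U$ at which the determinant in Lemma~\ref{lem:jacobian} is nonzero. By \eqref{eq:minors}, for small $\varepsilon$ the map
\begin{equation}
W\longmapsto\big(e_k((DXD)_{\mathcal R})\big)_{k=1}^R
\end{equation}
has a surjective differential at this point. Since $n\ge2$, the cell $(m,0)$ lies in $\mathcal T$. For small $\varepsilon$ we therefore also have
\begin{equation}
\gamma=\sum_{j=0}^{n-1}\varepsilon^{w(m,j)}\det X_{\mathcal R\cup\{(m,j)\}}>0,
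\end{equation}
because the term $j=0$ is positive and dominates. Fix such an $\varepsilon$. By the inverse function theorem and Lemma~\ref{lem:family}, the image of $W$ has an open neighborhood $\mathcal E\subset\mathbb R^R$ in which every point is the vector $(e_1,\ldots,e_R)$ of a separable operator of rank $r$ on $\mathbb C^m\otimes\mathbb C^n$. All these operators have $e_{R+1}=0$, since $mn=R$. It remains to find an NPT operator of rank at most $r$ with $(e_1,\ldots,e_R)\in\mathcal E$ and $e_{R+1}=0$.

\emph{Step 2: making $e_{R+1}$ positive.} Restrict $D\omega D$ to the cells with $i\le m$ and $j<n$, and write the result as $\sum_{c=1}^r\ket{\psi_c}\!\bra{\psi_c}$. For $\eta\ge0$, put
\begin{equation}
\ket{\psi_c(\eta)}=\big(\diag(1,\ldots,1,\sqrt\eta)\otimes1\big)\ket{\psi_c},\qquad\sigma_\eta=\sum_{c=1}^r\ket{\psi_c(\eta)}\!\bra{\psi_c(\eta)}.
\end{equation}
Then $\sigma_0$ is $(D\omega D)_{\mathcal R}$ padded with zeros. Every set of $R+1$ of these cells meets the row $i=m$, and it meets this row exactly once if and only if it contains $\mathcal R$. Hence
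\begin{equation}\label{eq:positive}
e_{R+1}(\sigma_\eta^\Gamma)=\varepsilon^{w(\mathcal R)}\gamma\,\eta+O(\eta^2),
\end{equation}
which is positive for small $\eta>0$.

\emph{Step 3: making $e_{R+1}$ negative.} Number the vectors so that $\|\psi_1(0)\|^2\ge\tr\sigma_0/r$. Adjoin a new basis vector $\ket*$ to each party. For $\delta\ge0$, form $\sigma_{\eta,\delta}$ from $\sigma_\eta$ by replacing $\ket{\psi_1(\eta)}$ with $\ket{\psi_1(\eta)}+\sqrt\delta\ket{*,*}$. The rank is still at most $r$.

Take a Schmidt decomposition $\ket{\psi_1(\eta)}=\sum_i\sqrt{s_i}\ket{a_i,b_i}$. After partial transposition, the new cross terms couple $\ket{a_i,*}$ to $\ket{*,\bar b_i}$ with coefficient $\sqrt{\delta s_i}$. They contribute the eigenvalues $\pm\sqrt{\delta s_i}$. Thus $\sigma_{\eta,\delta}$ is NPT whenever $\delta>0$, and
\begin{equation}
\det(1+u\sigma_{\eta,\delta}^\Gamma)=\det(1+u\sigma_\eta^\Gamma)\,(1+\delta u)\prod_i(1-\delta s_iu^2).
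\end{equation}
At $\eta=0$ this gives
\begin{equation}\label{eq:negative}
e_{R+1}(\sigma_{0,\delta}^\Gamma)=\delta\left(e_R(\sigma_0^\Gamma)-\|\psi_1(0)\|^2\,e_{R-1}(\sigma_0^\Gamma)\right)+O(\delta^2).
\end{equation}
The operator $\sigma_0^\Gamma$ has exactly $R$ nonzero eigenvalues $\lambda_i$, all positive. Since $R\ge r\ge2$,
\begin{equation}
\frac{e_R(\sigma_0^\Gamma)}{e_{R-1}(\sigma_0^\Gamma)}=\Big(\sum_{i=1}^R\frac1{\lambda_i}\Big)^{-1}\le\frac{\tr\sigma_0}{R^2}<\frac{\tr\sigma_0}r\le\|\psi_1(0)\|^2.
\end{equation}
So \eqref{eq:negative} is negative for small $\delta>0$.

\emph{Step 4: balancing the two perturbations.} Choose $\eta_0,\delta_0>0$ so that $e_{R+1}(\sigma_{0,\delta_0}^\Gamma)<0$ and so that $(e_k(\sigma_{\eta,\delta}^\Gamma))_{k=1}^R\in\mathcal E$ throughout $[0,\eta_0]\times[0,\delta_0]$. By continuity and \eqref{eq:positive}, some $\eta\in(0,\eta_0]$ satisfies
\begin{equation}
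e_{R+1}(\sigma_{\eta,\delta_0}^\Gamma)<0<e_{R+1}(\sigma_{\eta,0}^\Gamma).
\end{equation}
Hence $e_{R+1}(\sigma_{\eta,\delta}^\Gamma)=0$ for some $\delta\in(0,\delta_0)$, and this $\sigma_{\eta,\delta}$ is the required NPT operator.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the number of moments needed to recover the PPT criterion is bounded by a quadratic function of the rank of the state, whatever the size of the system. When the rank is known to be at most $r$, this number is exactly $\lfloor(r+1)^2/4\rfloor+2$. When the rank is not known, the closed-form inequalities of \cite{neven,bl} still expose every NPT state of rank $r$ by order $6r^2+4r+5$, and order $r(r+1)/2$ is not enough. For the Hankel hierarchy, the corresponding level lies between $r(r+1)/2$ and $r^2+O(r^{3/2})$.

We have not determined the exact termination levels of the two hierarchies. Our results also concern exact moments of states of exactly bounded rank. The violations can be very small, and we make no claim about the number of samples needed to observe them. Since Proposition~\ref{prop:tail} is quantitative and independent of the dimension, it may serve as a starting point for versions that allow statistical error or approximately low rank.

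\end{document}
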